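# A short proof of the classification of tensor product surfaces of bidegree (2,1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schenck, Seceleanu and Validashti proved that an ideal generated by four independent forms of bidegree (2,1) with no common zero on $\mathbb P^1\times\mathbb P^1$ has one of six numerical types of minimal free resolution. They also found its embedded primes and the singular curve of the surface it parametrizes. We derive these results from one finite length module over $k[s,t]$. The syzygy module has a filtration whose quotients are resolved by matrices over $k[s,t]$, and the bigrading prevents cancellation between the quotients. The proof treats all types together and works in every characteristic.

## 1. The theorem

Let $k$ be an algebraically closed field. Put $S=k[s,t]$, $T=k[u,v]$ and $R=S\otimes_kT$, bigraded by $R_{i,j}=S_i\otimes T_j$. Write $\mathfrak n=(s,t)S$, $\mathfrak m=(s,t,u,v)$ and $[i,j]=R(-i,-j)$.

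Let $U\subset R_{2,1}$ be a four-dimensional subspace with no basepoint on $\mathbb P^1\times\mathbb P^1$, and let $\mathbf p=(p_0,\dots,p_3)$ be a basis. Let $I$ be the ideal generated by $U$. Let $X\subset\mathbb P^3$ be the image of the map defined by $\mathbf p$, and write $\phi:\mathbb P^1\times\mathbb P^1\to X$ for this map. A *syzygy of bidegree* $(i,j)$ is a column $z\in R_{i,j}^4$ with $\mathbf pz=0$. It is *linear* if $i+j=1$.

**Theorem.** *Every such $U$ has exactly one of the types 1, 2, 3, 4, 5a, 5b, 6 below, and every type occurs.*

**(a)** *The minimal free resolution of $I$ is $0\to F_4\to F_3\to F_2\to[2,1]^4\to I\to0$, with the following summands.*

| Type | $F_2$ | $F_3$ | $F_4$ |
|---|---|---|---|
| 1 | $[4,1]^2,\ [3,2]^4,\ [2,4]$ | $[4,2]^3,\ [3,4]^2$ | $[4,4]$ |
| 2 | $[4,1]^2,\ [3,2]^4,\ [2,3]$ | $[4,2]^3,\ [3,3]^2$ | $[4,3]$ |
| 3 | $[3,1],\ [5,1],\ [3,2]^2,\ [4,2],\ [3,3],\ [2,4]$ | $[5,2]^2,\ [4,3]^2,\ [3,4]^2$ | $[5,3],\ [4,4]$ |
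| 4 | $[3,1],\ [5,1],\ [3,2]^2,\ [4,2],\ [2,3]$ | $[5,2]^2,\ [3,3],\ [4,3]$ | $[5,3]$ |
| 5a, 5b | $[4,1]^2,\ [2,2],\ [3,2]^2$ | $[4,2]^2$ | $0$ |
| 6 | $[4,1]^2,\ [2,2]^2$ | $[4,2]$ | $0$ |

*The differentials are given in §6.*

**(b)** *The linear syzygies, the embedded primes of $I$ and the reduced singular locus of $X$ are as follows. Here $P,P'$ denote distinct primes of the form $(s,t,y)$ with $0\ne y\in T_1$.*

| Type | Linear syzygies | Embedded primes | $\operatorname{Sing}X$ |
|---|---|---|---|
| 1 | none | $\mathfrak m$ | a twisted cubic |
| 2 | none | $\mathfrak m,P$ | a smooth conic and a line |
| 3 | one, of bidegree $(1,0)$ | $\mathfrak m$ | a line |
| 4 | one, of bidegree $(1,0)$ | $\mathfrak m,P$ | a line |
| 5a | one, of bidegree $(0,1)$ | $P,P'$ | three lines |
| 5b | one, of bidegree $(0,1)$ | $P$ | two lines |
| 6 | two, of bidegree $(0,1)$ | none | empty |

**(c)** *In Type 6, $X$ is a smooth quadric and $\deg\phi=2$. In the other types $\phi$ is birational. The syzygies of bidegree $(1,1)$ form a four-dimensional space. Let $\Delta(x)$ be the $4\times4$ matrix of the map $z\mapsto\sum x_iz_i$ from this space to $R_{1,1}$, that is, the first map of the approximation complex in bidegree $(1,1)$. Then, up to a nonzero scalar, $\det\Delta=H^{\deg\phi}$, where $H$ is the irreducible equation of $X$.*

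### Previous work

This is the main result of Schenck, Seceleanu and Validashti [SSV, Tables 1 and 2, Theorem 7.1]. They obtain the resolutions by three separate methods:

- Types 5 and 6 use explicit complexes and the Buchsbaum–Eisenbud criterion.
- Types 3 and 4 use the geometry of the Segre threefold, primary decompositions of subideals and mapping cones.
- Types 1 and 2 use bigeneric initial ideals, whose strong bistability is quoted in characteristic zero, and an analysis of cancellations.

They find the singular curves by calculating with the implicit equations, quoting [EGL] for Type 1. They deduce the determinantal formula from general results on approximation complexes, such as [B].

I know of no other proof of the classification of resolutions. The later papers [DS, D, W] construct enough syzygies for implicitization in other bidegrees, and [CDS, BDS] treat three generators. The possible singular curves of ruled quartics are classical; see [PPT], and [EGL, GL] for this parametrized setting.

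### What is new

The contribution is the proof. One filtration (§3) gives all six resolutions, without initial ideals, an exactness criterion, auxiliary primary decompositions or cancellation arguments. The matrices used there also give the embedded primes. The singular locus is found by solving two bilinear equations, without computing $H$. The argument is independent of the characteristic, constructs the differentials in Types 1 and 2 as well, and determines the whole singular locus rather than its codimension one part.

Some ingredients are borrowed. The matrix $L$ in (1) is the $\mu$-basis of a ruled surface [CZS], and $\mu$-bases are used to find self-intersections in [JCD]. Lemma 2 is a small case of Kronecker's classification of pencils. Sequence (2) is a Bourbaki sequence. Its starting point, comparison with the Koszul relation on $u,v$, appears for linear syzygies in [SSV, Lemma 3.1].

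No result of the papers above is assumed. We use only textbook material, including graded duality: for a graded $S$-module $C$ of finite length, $\operatorname{Ext}^2_S(C,S(-2))\cong\operatorname{Hom}_k(C,k)$ as graded $S$-modules.

## 2. A module over $k[s,t]$

Write $\mathbf p=(u,v)\Phi$, where $\Phi$ is a $2\times4$ matrix with entries in $S_2$, and set
$$C=\operatorname{coker}\Phi=\bigoplus_i(R/I)_{i,1},\qquad \mathfrak b=\operatorname{ann}_SC .$$
The module $C$ is generated by $C_0=T_1$. Basepoint freeness says that $\Phi$ has rank two at every point of $\mathbb P^1$, so $C$ has finite length.

By Hilbert's syzygy theorem, $\ker\Phi$ is free of rank two. Its two generators have entries of positive degree, because the $p_i$ are independent. These two degrees sum to $4$, as one sees by taking degrees of the associated bundles on $\mathbb P^1$. So for some $\mu\in\{1,2\}$ there is an exact sequence
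$$0\to S(-2-\mu)\oplus S(-6+\mu)\xrightarrow{\,L\,}S(-2)^4\xrightarrow{\,\Phi\,}S^2\to C\to0. \tag{1}$$
Thus $C_0,C_1,C_2,C_3$ have dimensions $2,\,4,\,2,\,2-\mu$, and $C_i=0$ for $i\ge4$.

**Lemma 1.**

1. *If $0\ne\ell\in S_1$, then $\ell C_i=C_{i+1}$ for $i\ge1$.*
2. *If $0\ne y\in C_0$, then $S_2y\ne0$ in $C$.*
3. *If $\mu=1$, then no nonzero $q\in S_2$ satisfies $qS_1\subset\mathfrak b$.*
4. *If $\mu=1$, then multiplication $S_3\to\operatorname{Hom}(C_0,C_3)$ is onto.*

*Proof.* (1) Modulo $\ell$, the matrix $\Phi$ is the square of the remaining variable times a scalar matrix of rank two. So $C/\ell C$ vanishes in degrees $\ge2$.

(2) Otherwise three members of a basis of $U$ vanish on the line $y=0$. The fourth has a zero on that line, which is a basepoint.

(3) Since $q$ is a product of two linear forms, part 1 gives $qS_1C_0=qC_1=C_3\ne0$.

(4) By part 1, the pairing $S_1\times C_2\to C_3\cong k$ of two-dimensional spaces is perfect. If the map were not onto, some nonzero $y\in C_0$ would satisfy $S_3y=0$. Perfectness would give $S_2y=0$, contrary to part 2. ∎

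Multiplication by a quadric defines a linear map $\theta:S_2\to\operatorname{Hom}(C_0,C_2)$. We write $\theta(q)$ as a $2\times2$ matrix whose columns are the classes of $qu$ and $qv$.

**Lemma 2.** *After a linear change of $u,v$, there are a basis of $C_2$ and a basis $\alpha,\beta,\gamma$ of $S_2$ for which one row of the following table holds.* (The last column is explained in §3.)

| Case | $\theta(a\alpha+b\beta+c\gamma)$ | Basis of $U$ | $\kappa_2$ |
|---|---|---|---|
| A | $\begin{pmatrix}a&b\\b&c\end{pmatrix}$ | $\alpha v,\ \beta v-\alpha u,\ \gamma v-\beta u,\ \gamma u$ | $\begin{pmatrix}v&-u&0\\0&v&-u\end{pmatrix}$ |
| B | $\begin{pmatrix}a&b\\c&0\end{pmatrix}$ | $\alpha v,\ \beta v-\alpha u,\ \beta u,\ \gamma v$ | $\begin{pmatrix}v&-u&0\\0&0&v\end{pmatrix}$ |
| 5a | $\begin{pmatrix}a&0\\0&b\end{pmatrix}$ | $\gamma u,\ \gamma v,\ \alpha v,\ \beta u$ | $\begin{pmatrix}v&0&0\\0&-u&0\end{pmatrix}$ |
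| 5b | $\begin{pmatrix}a&b\\b&0\end{pmatrix}$ | $\gamma u,\ \gamma v,\ \alpha v,\ \alpha u-\beta v$ | $\begin{pmatrix}v&-u&0\\0&v&0\end{pmatrix}$ |
| 6 | $\begin{pmatrix}a&0\\0&a\end{pmatrix}$ | $\gamma u,\ \gamma v,\ \beta u,\ \beta v$ | $\begin{pmatrix}v&0&0\\-u&0&0\end{pmatrix}$ |

*Proof.* Let $V=\theta(S_2)$. A linear space of singular $2\times2$ matrices has a common kernel vector, or has all its images in one line. For $V$, the first is excluded by Lemma 1(2) and the second by $S_2C_0=C_2$. So $V$ contains an invertible matrix.

If $\dim V=1$, this gives Case 6. If $\dim V=2$, we may take $V=\langle \mathrm{Id},N\rangle$ with $N$ nonscalar and in Jordan form. This gives 5a or, after exchanging the columns, 5b.

If $\dim V=3$, then $V$ is a hyperplane $\operatorname{tr}(N\theta)=0$, and up to changes of bases $N:C_2\to C_0$ is determined by its rank. Rank two gives the equation $\theta_{12}=\theta_{21}$, which is Case A. Rank one gives $\theta_{22}=0$, which is Case B.

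The bases of $U$ follow from $U=\ker(S_2\otimes C_0\to C_2)$. ∎

If $\mu=1$, then $\ker\theta=\mathfrak b_2$ is zero by Lemma 1(3), so we are in Case A or B. There are therefore at most seven possibilities, which we take as the definition of the types:
$$1=(\mathrm A,\ \mu=2),\quad 2=(\mathrm B,\ \mu=2),\quad 3=(\mathrm A,\ \mu=1),\quad 4=(\mathrm B,\ \mu=1),\quad 5\mathrm a,\quad5\mathrm b,\quad6 .$$

**Every type occurs.** For any basis $\alpha,\beta,\gamma$, each row of the table defines a four-dimensional $U$ with the stated $\theta$. A basepoint would be a common zero of $\alpha,\beta,\gamma$ in Case A, of $\alpha,\beta$ in Case B, and of two of the three quadrics in the other cases.

Take the pairwise coprime quadrics $(\alpha,\beta,\gamma)=(s^2,\ s^2+st+t^2,\ t^2)$. The last three rows give Types 5a, 5b and 6. In Case B we have $s^2v=t^2v=0$ in $C$, so $S_3v=0$, and Lemma 1(4) forces Type 2. In Case A the relations of $C$ are
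$$s^2v=t^2u=0,\qquad (st+t^2)v=s^2u,\qquad t^2v=(s^2+st)u .$$
Multiplying the last two by $s$ gives $s^2tu=0$. Since $s^2u$ and $stu$ span $C_2$, Lemma 1(1) gives $C_3=tC_2=0$. This is Type 1.

Case A with $(s^2,st,t^2)$ has $(tv-su)S_1\subset U$, and Case B with $(s^2,t^2,st)$ has $svS_1\subset U$. Both have a syzygy of bidegree $(1,0)$, so $\mu=1$. They give Types 3 and 4.

## 3. The resolutions

Let $Z\subset[2,1]^4$ be the module of syzygies. Since $\mathbf p=(u,v)\Phi$, a column $z$ lies in $Z$ exactly when $\Phi z=f\binom{v}{-u}$ for some $f\in R$, which is then unique. The elements $f$ that occur form the ideal $\mathfrak a=\ker\kappa$, where
$$\kappa:R\to R^2/\Phi R^4=C\otimes_kT,\qquad f\mapsto f\tbinom{v}{-u}.$$
By (1), the map $z\mapsto f$ gives an exact sequence
$$0\to[2+\mu,1]\oplus[6-\mu,1]\xrightarrow{\,L\,}Z\to\mathfrak a(0,-2)\to0. \tag{2}$$

**The ideal $\mathfrak a$.** The map $\kappa$ is the direct sum of the $T$-linear maps $\kappa_i:S_i\otimes T\to C_i\otimes T$. Their kernels can be read off.

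- The maps $\kappa_0$ and $\kappa_1$ are injective, since $C$ has no relations in degrees $0$ and $1$.
- We have $\kappa_2(q)=\theta(q)\binom v{-u}$, whose matrix is shown in Lemma 2. Its kernel has basis $h=\alpha u^2+\beta uv+\gamma v^2$ in Case A, and $h=\alpha u+\beta v$ in Case B. It has basis $\gamma$ in Type 5, and $\beta,\gamma$ in Type 6.
- If $\mu=1$, Lemma 1(4) gives a basis $\omega_1,\dots,\omega_4$ of $S_3$ in which $\kappa_3=(0,0,v,-u)$. Its kernel has basis $\omega_1$, $\omega_2$ and $g=\omega_3u+\omega_4v$.
- All remaining $\kappa_i$ have target zero.

Since $\mathfrak b=\mathfrak a\cap S$, we obtain a decomposition of $T$-modules
$$\mathfrak a=\mathfrak bR\oplus Th\oplus Tg, \tag{3}$$
where $h$ is present only in Types 1–4, and $g$ only in Types 3 and 4. It remains to resolve $\mathfrak b$ and $Q=\mathfrak a/\mathfrak bR$.

**The ideal $\mathfrak b$.** The list above gives the second column of this table.

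| Type | $\mathfrak b$ | Hilbert function of $S/\mathfrak b$ | Degrees of generators | Degrees of relations |
|---|---|---|---|---|
| 1, 2 | $\mathfrak n^3$ | $1,2,3$ | $3,3,3,3$ | $4,4,4$ |
| 3, 4 | $(\omega_1,\omega_2)+\mathfrak n^4$ | $1,2,3,2$ | $3,3,4$ | $5,5$ |
| 5 | $(\gamma)+\mathfrak n^3$ | $1,2,2$ | $2,3,3$ | $4,4$ |
| 6 | $(\beta,\gamma)+\mathfrak n^3$ | $1,2,1$ | $2,2$ | $4$ |

Two of the generator counts need a reason. If $\omega_1,\omega_2$ had a relation with linear coefficients, they would span $qS_1$ for some quadric $q$, contrary to Lemma 1(3). So they generate a hyperplane in $S_4$, and exactly one quartic is needed. In Type 6, basepoint freeness makes $\beta,\gamma$ coprime, so $\mathfrak n^3\subset(\beta,\gamma)$. In every case the module of relations is free, so the Hilbert function determines its degrees.

**The module $Q$.** It is zero in Types 5 and 6. In (3), $Th$ lies in first degree $2$ and $Tg$ in first degree $3$. So in Types 1 and 2, $Q$ is a copy of $R/(s,t)$ generated by $h$. In Type 3, $g$ generates a copy of $R/(s,t)$ in $Q$, and the quotient is another copy, generated by $h$.

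In Type 4 we have $S_1h\subset Q_{3,1}=kg$. Also $S_1h\ne0$ in $Q$, since otherwise $\alpha S_1\subset\mathfrak b$, contrary to Lemma 1(3). Choose a basis $\ell,\ell'$ of $S_1$ with $\ell h=0$ and $\ell'h=g$ in $Q$. By (3), $Q$ is a copy of $R/(\ell,\ell'^2)$ generated by $h$.

Each of these cyclic modules is resolved by a Koszul complex.

**Assembly.** We have filtered $Z$, and the quotients have the following minimal resolutions. The shift $(0,-2)$ from (2) is included.

| Quotient | Types | Minimal resolution |
|---|---|---|
| $\operatorname{im}L$ | 1, 2, 5, 6 | $[4,1]^2$ |
| $\operatorname{im}L$ | 3, 4 | $[3,1]\oplus[5,1]$ |
| $\mathfrak bR$ | 1, 2 | $[3,2]^4\leftarrow[4,2]^3$ |
| $\mathfrak bR$ | 3, 4 | $[3,2]^2\oplus[4,2]\leftarrow[5,2]^2$ |
| $\mathfrak bR$ | 5 | $[2,2]\oplus[3,2]^2\leftarrow[4,2]^2$ |
| $\mathfrak bR$ | 6 | $[2,2]^2\leftarrow[4,2]$ |
| generated by $h$ | 2 | $[2,3]\leftarrow[3,3]^2\leftarrow[4,3]$ |
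| generated by $g$ | 3 | $[3,3]\leftarrow[4,3]^2\leftarrow[5,3]$ |
| generated by $h$ | 4 | $[2,3]\leftarrow[3,3]\oplus[4,3]\leftarrow[5,3]$ |
| generated by $h$ | 1, 3 | $[2,4]\leftarrow[3,4]^2\leftarrow[4,4]$ |

The horseshoe lemma gives a resolution of $Z$ whose terms are the direct sums of the relevant rows. Its differentials are block triangular, with the differentials of the rows on the diagonal.

The second degree is constant along each row, and *different rows belonging to the same type have different second degrees*. So no off-diagonal block contains a unit, and the resolution is minimal. Adding the rows gives the table in (a).

There is no nonzero syzygy of bidegree $(0,0)$. Hence the linear syzygies are counted by the summands $[3,1]$ and $[2,2]$ of $F_2$, as stated in (b).

## 4. The embedded primes

The minimal primes of $I$ are $(s,t)$ and $(u,v)$. By the Auslander–Buchsbaum formula, $\mathfrak m$ is associated to $R/I$ exactly when $F_4\ne0$, that is, in Types 1–4. It remains to find the associated primes of height three.

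Put $M=(u,v)R/I$. Since $(u,v)R\cong R^2/R\binom v{-u}$, we have $M\cong\operatorname{coker}\kappa$. The sequence $0\to M\to R/I\to R/(u,v)\to0$ shows that $M$ and $R/I$ have the same associated primes of height three. These contain $s$ and $t$, because $\mathfrak n^4M=0$.

The associated primes of $M$ over $T$ are the contractions of those over $R$. So the primes we seek are the $(s,t,y)$ for which $(y)$ is a height one associated prime of some $T$-module $\operatorname{coker}\kappa_i$.

For $i\le1$ this module lies in $R$ and is torsion-free. For $i\ge3$ it is $0$ or $k$. For $i=2$ in Type 6 it is isomorphic to $(u,v)T$, which is torsion-free. For $i=2$ in Cases A, B, 5a and 5b, its support is defined by the $2\times2$ minors of $\kappa_2$. These generate, respectively,
$$(u,v)^2,\qquad v\cdot(u,v),\qquad (uv),\qquad (v^2).$$
The height one associated primes are the height one minimal primes of these ideals. There are none in Case A, there is only $(v)$ in Cases B and 5b, and there are $(u)$ and $(v)$ in Case 5a. This proves the assertion in (b).

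## 5. The surface

The map $\phi$ is finite because $\mathcal O(2,1)$ is ample, and $\deg\phi\cdot\deg X=\mathcal O(2,1)^2=4$. In Type 6, Lemma 2 shows that $\phi$ is the degree two map $(\gamma:\beta)\times\mathrm{id}$ followed by the Segre embedding. So $X$ is then a smooth quadric.

**The singular locus in Types 1–5.** Let $D\subset X$ be the set of points whose scheme-theoretic fibre has length at least two. By Nakayama's lemma, $\phi$ is an isomorphism over a neighbourhood of $x\in X$ exactly when $x\notin D$.

We show below that $D$ is a curve. It follows that $\phi$ is birational, and so is the normalization of $X$. Hence $\phi$ is an isomorphism over the smooth locus of $X$. Conversely, $X$ is smooth wherever $\phi$ is an isomorphism. Thus $\operatorname{Sing}X=D$.

To compute $D$, write points of $\mathbb P^3$ as rows $x$. On $\mathbb P^1$, sequence (1) becomes a short exact sequence of vector bundles, so its dual is exact too. Therefore $(\mathrm{pr}_1,\phi)$ identifies $\mathbb P^1\times\mathbb P^1$ with the projective subbundle
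$$\{xL(s,t)=0\}\subset\mathbb P^1\times\mathbb P^3 .$$
The fibre of $\phi$ over $x$ is thus the subscheme of $\mathbb P^1$ cut out by the two binary forms in $xL$. By finiteness, they are not both zero.

*Suppose $\mu=1$.* The two forms have degrees $1$ and $3$. The fibre has length at most one if the linear form is nonzero, and length three otherwise. The linear column of $L$ is $se+te'$, where $e,e'\in k^4$ are independent because $L$ has rank two everywhere. So $D$ is the line $xe=xe'=0$. This settles Types 3 and 4.

*Suppose $\mu=2$.* Both forms are quadrics, and $x\in D$ exactly when they are linearly dependent. By (1) and graded duality,
$$\operatorname{coker}\bigl(L^{\mathsf T}:S(-2)^4\to S^2\bigr)=\operatorname{Ext}^2_S(C,S)(-4)\cong\operatorname{Hom}_k(C,k)(-2).$$
This module is $C_2^*$ in degree $0$ and $C_0^*$ in degree $2$. In degree $2$ its presentation is therefore the exact sequence
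$$0\to k^4\xrightarrow{\ x\mapsto xL\ }C_2^*\otimes S_2\xrightarrow{\ w\otimes q\mapsto w\theta(q)\ }C_0^*\to0 .$$
The two quadrics are dependent exactly when $xL$ is a decomposable tensor. So the linear embedding $x\mapsto xL$ carries $D$ onto
$$\{[w\otimes q]:\ w\theta(q)=0\}\subset\mathbb P^1\times\mathbb P^2\subset\mathbb P^5 .$$
With $w=(w_1,w_2)$ and $q=(a:b:c)$, Lemma 2 gives the following.

| Type | Equations | Components |
|---|---|---|
| 1 | $w_1a+w_2b=w_1b+w_2c=0$ | $\{q=(w_2^2:-w_1w_2:w_1^2)\}$ |
| 2 | $w_1a+w_2c=w_1b=0$ | $\{q=(w_2:0:-w_1)\}$, $\{w_1=c=0\}$ |
| 5a | $w_1a=w_2b=0$ | $\{a=b=0\}$, $\{w_1=b=0\}$, $\{w_2=a=0\}$ |
| 5b | $w_1a+w_2b=w_1b=0$ | $\{a=b=0\}$, $\{w_1=b=0\}$ |

In Type 1 the coordinates of $w\otimes q$ span all cubic forms in $w$, so $D$ is a twisted cubic. On the first component in Type 2 they span all quadratic forms, giving a smooth conic. Every other component is a line. This completes (b).

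**The implicit equation.** Since $\operatorname{coker}\kappa_3$ is concentrated in bidegree $(3,1)$ of $M$, we have $I_{3,2}=R_{3,2}$. So the syzygies of bidegree $(1,1)$ form a space of dimension $16-12=4$.

If $x\in X$, every form in the image of $\Delta(x)$ vanishes at the points of $\phi^{-1}(x)$. Hence $\det\Delta(x)=0$.

If $x\notin X$, choose the basis of $U$ so that $x=(0,0,0,1)$. Then $p_0,p_1,p_2$ have no common zero, and $\ker\Delta(x)$ consists of their syzygies of bidegree $(1,1)$. Their twisted Koszul complex
$$0\to\mathcal O(-3,-1)\to\mathcal O(-1,0)^3\to\mathcal O(1,1)^3\to\mathcal O(3,2)\to0$$
is exact, and its first two terms have no cohomology. So $\ker\Delta(x)=0$.

Thus the quartic $\det\Delta$ vanishes exactly on $X$, and is a scalar multiple of a power of $H$. The exponent is $4/\deg X=\deg\phi$. This proves (c).

## 6. The differentials

We now write the construction of §3 in matrix form. First resolve $\mathfrak a$. Start with the generators of $\mathfrak b$ and their matrix of relations. Adjoin $h$ in Types 1, 2 and 4, and adjoin $g$ and then $h$ in Type 3.

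Suppose the current ideal has generating row $\mathbf a$ and differentials $\partial_1,\partial_2$, with $\partial_2$ initially empty, and let $f$ be the element to be adjoined. By §3, the colon ideal $(\mathbf a):f$ is generated by a regular sequence $r_1,r_2$. This is $\ell,\ell'^2$ in Type 4 and $s,t$ otherwise. Choose bihomogeneous columns $\xi_1,\xi_2,\zeta$ with
$$\mathbf a\xi_i=r_if,\qquad \partial_1\zeta=r_2\xi_1-r_1\xi_2 .$$
The mapping cone replaces $\mathbf a,\partial_1,\partial_2$ by
$$(\mathbf a\ \ f),\qquad\begin{pmatrix}\partial_1&-\xi_1&-\xi_2\\0&r_1&r_2\end{pmatrix},\qquad\begin{pmatrix}\partial_2&\zeta\\0&r_2\\0&-r_1\end{pmatrix}.$$

Once $\mathbf a,\partial_1,\partial_2$ resolve $\mathfrak a$, sequence (2) provides bihomogeneous matrices $Y,E$ with $\Phi Y=\binom v{-u}\mathbf a$ and $LE=Y\partial_1$. In every type, the minimal resolution of $I$ has differentials
$$d_1=\mathbf p,\qquad d_2=(L\ \ Y),\qquad d_3=\begin{pmatrix}-E\\ \partial_1\end{pmatrix},\qquad d_4=\partial_2 . \tag{4}$$

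In [SSV], the differentials are given as mapping cones in Types 3 and 4, and entry by entry in Types 5 and 6. We finish by writing out (4) in these last two types.

**Type 5.** Write $\mathbf p=(\gamma u,\gamma v,\alpha v,\rho u+\sigma v)$, where $(\rho,\sigma)$ is $(\beta,0)$ in Type 5a and $(\alpha,-\beta)$ in Type 5b. Basepoint freeness makes $\gamma$ coprime to $\alpha\rho$. So we may take $\mathbf a=(\gamma,s\rho,t\rho)$ and write
$$sp_3=m_1\alpha+n_1\gamma,\qquad tp_3=m_2\alpha+n_2\gamma,\qquad\gamma=s\gamma_1+t\gamma_2,$$
with $m_i,n_i\in R_{1,1}$ and $\gamma_i\in S_1$. By coprimality, $e_1=(tm_1-sm_2)/\gamma$ and $e_2=(\gamma_1m_1+\gamma_2m_2)/\gamma$ lie in $T_1$. Then
$$d_2=\begin{pmatrix}0&-\rho&v&0&0\\-\alpha&-\sigma&-u&-n_1&-n_2\\ \gamma&0&0&-m_1&-m_2\\0&\gamma&0&sv&tv\end{pmatrix},\qquad d_3=\begin{pmatrix}e_1&e_2\\0&-v\\0&-\rho\\t&\gamma_1\\-s&\gamma_2\end{pmatrix}.$$
The first two columns of $d_2$ form $L$, and the last three rows of $d_3$ form the Hilbert–Burch matrix of $\mathbf a$.

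**Type 6.** With $\mathbf p=(\gamma u,\gamma v,\beta u,\beta v)$ and $\mathbf a=(\gamma,\beta)$, we get
$$d_2=\begin{pmatrix}-\beta&0&v&0\\0&-\beta&-u&0\\ \gamma&0&0&v\\0&\gamma&0&-u\end{pmatrix},\qquad d_3=\begin{pmatrix}v\\-u\\ \beta\\-\gamma\end{pmatrix}.$$

This completes the proof of the Theorem. ∎
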